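\documentclass[onecolumn,secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{\textbf{Analysis of Hawking Temperature Calculation from Curvature Integrals:\\ Topological Black Holes and the Exact Range of the RVB Method}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when the Hawking temperature of a black hole can be obtained by integrating local geometric quantities over its exterior, as in the Robson--Villari--Biancalana (RVB) method and its higher-dimensional versions. In even dimensions the Euler density gives the sum $\sum_i\chi(H_i)T_i$ over the horizons $H_i$. We prove the converse: in every dimension $D\ge3$, the only continuous functions of the temperatures that curvature integrals determine are functions of this sum. The statement covers all curvature invariants of all orders, combined in any way. For $D\ge4$ and every closed connected horizon with $\chi=0$, which includes tori and all horizons in odd dimensions, we construct two static, asymptotically locally anti-de Sitter black holes that obey the dominant energy condition, coincide outside a compact set and have all curvature integrals equal, but whose temperatures differ. For toroidal horizons in four dimensions we give an explicit continuous family of this kind. The temperature of a single horizon therefore has a general curvature-integral formula if and only if its Euler characteristic is nonzero.
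\end{abstract}

\maketitle

\section{Introduction}

A stationary black hole radiates at a temperature set by its surface gravity.\textsuperscript{\cite{Hawking}} The surface gravity is evaluated at the horizon, but it refers to a unit of time fixed far away. The temperature thus depends on the whole region between the horizon and the observer, and it is natural to try to write it as an integral over that region.

Topological black holes are a good test of such formulas. With a negative cosmological constant the horizon may be a torus or a surface of higher genus,\textsuperscript{\cite{Birmingham}} so its Euler characteristic may take either sign or vanish. In odd spacetime dimensions it always vanishes.

Robson, Villari and Biancalana (RVB) used the Gauss--Bonnet theorem to express the temperature of a two-dimensional black hole as an integral of its curvature.\textsuperscript{\cite{RVB}} Four-dimensional versions followed.\textsuperscript{\cite{RVBdS,AltasTekin,Hughes}} These formulas have the Euler characteristic in the denominator, and toroidal and three-dimensional black holes have been treated by discarding the horizon directions.\textsuperscript{\cite{RVBAdS,Zhang}} Chen and Zheng combined the method with Laurent expansions for two topological black holes and proposed higher-order corrections to the temperature.\textsuperscript{\cite{ChenZheng}} Each of these works studies a particular integrand. They leave open whether a different integrand, or a combination of many, could succeed when $\chi=0$, or could separate the temperatures of several horizons.

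This paper answers both questions in the negative. Theorem~\ref{thm:rvb} is the exact formula for $\sum_i\chi(H_i)T_i$. It is essentially known and is included to fix its normalization and boundary term. The new results are its converse, Theorem~\ref{thm:main} and its corollary, and Theorem~\ref{thm:dec}, which shows that the failure at $\chi=0$ persists under the dominant energy condition. The two black holes of Ref.~\cite{ChenZheng} turn out to lie on opposite sides of the dividing line.

\section{Theoretical Background}

\subsection{Static Black Holes and Their Temperature}

We set $G=c=\hbar=k_B=1$ and write the spacetime dimension as $D=m+2$. \emph{Static data} on an $(m+1)$-manifold are a smooth Riemannian metric $\gamma$ and a smooth lapse $V$, which define the spacetime
\begin{equation}
ds^2=-V^2dt^2+\gamma .
\end{equation}
A \emph{static exterior} $X$ consists of such data on a compact connected manifold $\Sigma$. The boundary of $\Sigma$ is the union of finitely many connected horizons $H_i$ and an outer boundary $S$, which may be empty. The lapse is positive away from the horizons. Each $H_i$ is a regular bifurcation surface, on which $V=0$ and $|\nabla V|=\kappa_i>0$. Its temperature is
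\begin{equation}
T_i=\frac{\kappa_i}{2\pi}.
\end{equation}
The \emph{outer data} are the static data near $S$, together with any chosen continuation beyond $S$, for instance an asymptotically flat or anti-de Sitter (AdS) end.

\subsection{Topological Black Holes}

The basic four-dimensional examples are
\begin{equation}\label{eq:kottler}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\sigma_c^2,\qquad f=c-\frac{2M}{r}+\frac{r^2}{\ell^2},
\end{equation}
where $d\sigma_c^2$ has constant curvature $c$ on a closed surface of area $\Omega$, so that $c\,\Omega=2\pi\chi$. We take the two solutions discussed in Ref.~\cite{ChenZheng} in this standard form, the first with $c=0$ and the second with $c\neq0$.

\subsection{Curvature Integrals and Earlier Calculation Methods}

The relation between Euclidean black holes and the Chern--Gauss--Bonnet theorem predates the RVB formula,\textsuperscript{\cite{GibbonsKallosh}} and recent work continues to use it on the two-dimensional section.\textsuperscript{\cite{ChenGul}} The closest Lorentzian result is due to Altas and Tekin. They derived a Killing identity for the Gauss--Bonnet scalar and evaluated it on the Kerr exterior.\textsuperscript{\cite{AltasTekin}} Identities of this type at every Lovelock order are the Komar relations of Kastor,\textsuperscript{\cite{Kastor}} and their horizon term is the Jacobson--Myers entropy.\textsuperscript{\cite{JacobsonMyers}}

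In the converse direction, Gilkey's work characterizes the Euler density, up to a divergence, among scalar curvature invariants whose integral over a closed manifold does not depend on the metric.\textsuperscript{\cite{Gilkey,Navarro}} That result concerns one integrand at a time and imposes no energy condition. We instead construct pairs of spacetimes on which all integrands agree at once. The surgery count in Lemma~\ref{lem:surgery} is adapted from the cutting-and-pasting theory of Karras, Kreck, Neumann and Ossa.\textsuperscript{\cite{KKNO}}

\section{Mathematical Framework}

\subsection{Laurent Series at the Horizon}

For $ds^2=-f\,dt^2+g\,dr^2+r^2d\sigma^2$ with a nondegenerate horizon at $r_H$, the expansions are $f=\sum_{n\ge1}a_n(r-r_H)^n$ and $g=\sum_{n\ge-1}b_n(r-r_H)^n$. Since $|\nabla V|=\partial_rf/(2\sqrt{fg})$,
\begin{equation}\label{eq:laurent}
T_H=\frac1{4\pi}\sqrt{\frac{a_1}{b_{-1}}}.
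\end{equation}
This is exact, so higher Laurent coefficients do not correct the temperature. The coefficient $a_1$ carries the normalization of $t$, and this is the nonlocal information that an integral formula has to recover.

\subsection{The RVB Formula in Even Dimensions}

For $D=2k\ge4$ define the Euler density and its derivative with respect to the curvature,
\begin{equation}
E_k=\frac1{2^k}\,\delta^{a_1b_1\cdots a_kb_k}_{c_1d_1\cdots c_kd_k}\prod_{j=1}^kR^{c_jd_j}{}_{a_jb_j},\qquad
P^{ab}{}_{cd}=\frac k{2^k}\,\delta^{ab\,a_2b_2\cdots a_kb_k}_{cd\,c_2d_2\cdots c_kd_k}\prod_{j=2}^kR^{c_jd_j}{}_{a_jb_j}.
\end{equation}

\begin{theorem}\label{thm:rvb}
Let $\xi$ be a Killing field of a $2k$-dimensional spacetime. Let $\Sigma$ be a compact spacelike hypersurface with future unit normal $n$, bounded by a surface $S$ with outward unit normal $e$ and by bifurcation surfaces $H_i$ of $\xi$, near which $\xi$ is future directed on $\Sigma$. Then
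\begin{equation}\label{eq:rvb}
\sum_i\chi(H_i)\,T_i=\frac1{k!\,(4\pi)^k}\left[\int_\Sigma E_k\,(-\xi\cdot n)\,d\vol+2\oint_SP^{abcd}\,n_ae_b\nabla_c\xi_d\,dA\right].
\end{equation}
\end{theorem}

\begin{proof}
The Bianchi identity makes $P$ divergence free. A generalized Kronecker delta with $2k+1$ upper indices vanishes, which gives $P^{ab}{}_{cd}R^{cd}{}_{fb}=\frac12E_k\delta^a_f$. Together with $\nabla_b\nabla_c\xi_d=R_{cdfb}\xi^f$, these facts yield
\begin{equation}
E_k\,\xi^a=2\nabla_bQ^{ab},\qquad Q^{ab}=P^{abcd}\nabla_c\xi_d .
\end{equation}
As $Q$ is antisymmetric, the divergence theorem gives $\int_\Sigma E_k(-\xi\cdot n)=-2\oint_{\partial\Sigma}n_ae_bQ^{ab}$, with $e$ the outward normal. On $H_i$ we have $\nabla_c\xi_d=\kappa_i(n_ce_d-e_cn_d)$. The surface $H_i$ is totally geodesic, so $P^{abcd}n_ae_bn_ce_d=-\frac k2E_{k-1}(H_i)$. By the Chern--Gauss--Bonnet theorem,\textsuperscript{\cite{Chern}} its contribution is
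\[
2k\kappa_i\int_{H_i}E_{k-1}=2\kappa_i\,k!\,(4\pi)^{k-1}\chi(H_i)=k!\,(4\pi)^k\chi(H_i)\,T_i. \qedhere
\]
\end{proof}

No field equation or further symmetry is used, so rotating black holes are included. The last term of Eq.~\eqref{eq:rvb} depends only on the outer data. It tends to zero in an asymptotically flat end where the curvature is $O(r^{-2-\alpha})$ with $\alpha>0$ and $\nabla\xi$ is bounded.

\subsection{Local Densities and Indistinguishable Black Holes}

A \emph{local density} $J$ assigns to static data a Borel function $J(\gamma,V)$ that is bounded on compact sets, horizons included. Its value at a point depends only on the germ of the data there, up to diffeomorphism, and
\begin{equation}\label{eq:homog}
J(\gamma,\lambda V)=\lambda\,J(\gamma,V)\qquad\text{for constants }\lambda>0 .
\end{equation}
Equation~\eqref{eq:homog} is the way a temperature scales under a change of the unit of time. The main examples are $J=VI$, where $I$ is any scalar function of the spacetime curvature and its derivatives. Parity-odd scalars add nothing, because they vanish on static metrics. Komar integrands and redshifted energy densities are also local densities.

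For static data $X$ on a compact region, let $\br X$ be the linear functional
\begin{equation}
\br X(J)=\int J(\gamma,V)\,d\vol_\gamma .
\end{equation}
We write $\lambda X$ for the data with lapse $\lambda V$, so $\br{\lambda X}=\lambda\br X$. Two exteriors on $\Sigma$ are \emph{indistinguishable} if they have the same outer data and $\br X=\br{X'}$. Their integrals then also agree up to any cutoff beyond $S$. Any formula built from the outer data and from integrals of local densities, even infinitely many combined nonlinearly, gives the same answer for both. A quantity is \emph{determined by local integrals} if it takes equal values on indistinguishable exteriors.

In the same way, a \emph{Riemannian invariant} $j$ assigns to a metric $h$ on an $m$-manifold a locally bounded Borel function depending only on germs up to isometry. We put $[Y,h](j)=\int_Yj\,d\vol_h$. The two notions are linked by the following observation.

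\medskip\noindent
(W) \emph{Fix profiles $a,b,v$ on a compact interval $I$. The functional of the data $\gamma=a(s)^2ds^2+b(s)^2h$, $V=\lambda v(s)$ on $I\times Y$ is a linear function of $\lambda[Y,h]$.}
\medskip

\noindent Indeed, integrating $Jab^m$ over $s$ at a fixed point of $Y$ gives $\lambda$ times a Riemannian invariant of $h$.

\subsection{Cutting and Pasting of Horizon Metrics}

Let $\mathcal N_m$ be the additive group generated by the differences $[B,h]-[B,h']$, where $B$ is a closed $m$-ball and $h=h'$ near $\partial B$. Let $\mathcal N$ be the group generated by the differences $\br A-\br{A'}$, where $A$ and $A'$ are static data with positive lapse on a closed $(m+1)$-ball that agree near its boundary.

\begin{lemma}\label{lem:local}
If $h,h'$ are metrics on a closed $m$-manifold $Y$, then $[Y,h]-[Y,h']\in\mathcal N_m$. If two static exteriors on $\Sigma$ agree near $\partial\Sigma$, then $\br X-\br{X'}\in\mathcal N$.
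\end{lemma}

\begin{proof}
Choose functions $\psi_1,\dots,\psi_p\ge0$, each supported inside a ball in the interior, whose sum is $1$ wherever the two sets of data differ. The metrics $h+(\psi_1+\dots+\psi_a)(h'-h)$, $0\le a\le p$, lead from $h$ to $h'$, and consecutive ones differ only inside one ball. The same interpolation applies to $(\gamma,V)$.
\end{proof}

We may therefore write $[Y]$ for the class of $[Y,h]$ modulo $\mathcal N_m$.

\begin{lemma}\label{lem:surgery}
Every closed $m$-manifold, $m\ge1$, satisfies $2[Y]=\chi(Y)\,[S^m]$.
\end{lemma}

\begin{proof}
A surgery of index $p$, with $0\le p\le m$, removes $S^{p-1}\times D^{m-p+1}$ and inserts $D^p\times S^{m-p}$. Here $S^{-1}$ is empty. Fix metrics on these two pieces that agree and are products near their common boundary. Before any such surgery we may choose a metric that extends the fixed one and is a product across that boundary. Hence every surgery of index $p$ changes the class of the manifold by the same element
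\[
\epsilon_p=[D^p\times S^{m-p}]-[S^{p-1}\times D^{m-p+1}],\qquad \epsilon_0=[S^m].
\]
For $p<m$, a surgery of index $p$ turns $S^m$ into $S^p\times S^{m-p}$, and one of index $p+1$ turns this back into $S^m$. Thus $\epsilon_p+\epsilon_{p+1}=0$, and $\epsilon_p=(-1)^p[S^m]$.

Take a Morse function $\phi$ on $Y$ with distinct critical values. The function $\phi+y^2$ on $Y\times\mathbb R$ is proper and Morse, with the same critical values and indices. Its low level sets are empty, and its high level sets consist of two copies of $Y$. Passing a critical point of index $p$ changes the level set by a surgery of index $p$.\textsuperscript{\cite{Milnor}} Summing over the critical points gives $2[Y]=\sum(-1)^p[S^m]=\chi(Y)[S^m]$.
\end{proof}

The next lemma turns this congruence into an equality.

\begin{lemma}\label{lem:horizon}
Let $H_i$ be finitely many closed connected $m$-manifolds. Let $l_i,l_i'$ be positive odd integers with $\sum_i(l_i-l_i')\chi(H_i)=0$. Then there are metrics $h_i,h_i'$ on $H_i$, each flat on some ball, such that
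\begin{equation}\label{eq:horizon}
\sum_il_i\,[H_i,h_i]=\sum_il_i'\,[H_i,h_i'] .
\end{equation}
\end{lemma}

\begin{proof}
After division by an odd integer, the $l_i$ and $l_i'$ together have greatest common divisor $1$. Start with any metrics that are flat on a ball, and let $\Delta$ be the left side of Eq.~\eqref{eq:horizon} minus the right side. Each $l_i-l_i'$ is even, so Lemma~\ref{lem:surgery} gives $\Delta\in\mathcal N_m$. Complete each pair of balls occurring in $\Delta$ to a pair of spheres, using a common complement that is flat on some ball. Then
\[
\Delta=\sum_a\bigl([Z_a]-[Z_a']\bigr),
\]
a finite sum in which $Z_a$ and $Z_a'$ are metrics on $S^m$.

To attach such a sphere $Z$ to a manifold, remove a flat ball of radius $\varepsilon$ from each and join them smoothly by a fixed rotationally symmetric neck. This preserves the diffeomorphism type. It adds $[Z]+\omega$ to the functional, where $\omega=[\text{neck}]-2[\text{flat }\varepsilon\text{-ball}]$ does not depend on $Z$. Attaching $x_i$ copies of $Z$ to each $(H_i,h_i)$ and $x_i'$ copies to each $(H_i,h_i')$ therefore changes $\Delta$ by
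\[
\Bigl(\sum_ix_il_i-\sum_ix_i'l_i'\Bigr)\bigl([Z]+\omega\bigr).
\]
By B\'ezout's identity, the integer in front can be made $+1$ or $-1$. It is unchanged if we add $\sum_jl_j'$ to every $x_i$ and $\sum_jl_j$ to every $x_i'$, so all the multiplicities can be taken nonnegative.

Attach each $Z_a$ with coefficient $-1$ and each $Z_a'$ with coefficient $+1$. The terms $\omega$ cancel and $\Delta$ becomes zero. The number of attachments does not depend on $\varepsilon$. For small $\varepsilon$ they all fit disjointly into the flat balls and leave a flat ball untouched.
\end{proof}

\section{Derivation of the Converse to the RVB Formula}

\subsection{Arbitrary Topology and Asymptotics}

\begin{theorem}\label{thm:main}
Let $D\ge3$, and fix the manifold $\Sigma$ and the outer data. Let $T_i$ and $T_i'$ be positive odd multiples of a common number $T_0>0$, with
\begin{equation}\label{eq:samesum}
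\sum_i\chi(H_i)\,T_i=\sum_i\chi(H_i)\,T_i' .
\end{equation}
Then there are indistinguishable static exteriors on $\Sigma$ with these outer data and with temperatures $(T_i)$ and $(T_i')$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:horizon} provides metrics with $\sum_i\kappa_i[H_i,h_i]=\sum_i\kappa_i'[H_i,h_i']$. Fix a function $\varphi$ on $[0,1]$ that equals $s$ near $s=0$ and is positive for $s>0$. On a collar $[0,1]\times H_i$ of each horizon put
\begin{equation}
\gamma=ds^2+h_i,\qquad V=\kappa_i\,\varphi(s).
\end{equation}
Near $s=0$ the spacetime is the product of Rindler space with $H_i$, so the horizon is regular and has surface gravity $\kappa_i$. Use the given outer data on a collar of $S$. Extend to the rest of $\Sigma$ in any way that includes a flat ball with $V=1$. Call the result $X$, and build $X'$ likewise from $h_i'$ and $\kappa_i'$.

Let $\Delta=\br X-\br{X'}$. The horizon collars cancel in $\Delta$ by (W), and the outer collar cancels because the data there are the same. Choose a smooth function $\Theta>0$ that equals $1$ near $\partial\Sigma$, equals $2$ outside the collars, and is the same function of $s$ on every horizon collar. Let $\hat X$ and $\hat X'$ be obtained by multiplying both lapses by $\Theta$. The collars again cancel in $\br{\hat X}-\br{\hat X'}$, and by Eq.~\eqref{eq:homog} the remaining contribution is doubled. Hence $\br{\hat X}-\br{\hat X'}=2\Delta$, or
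\begin{equation}\label{eq:doubling}
\Delta=\bigl(\br{\hat X}-\br X\bigr)-\bigl(\br{\hat X'}-\br{X'}\bigr).
\end{equation}
Both brackets belong to $\mathcal N$ by Lemma~\ref{lem:local}.

As in Lemma~\ref{lem:horizon}, we can now write $\Delta=\sum_a(\br{Z_a}-\br{Z_a'})$. Here $Z_a,Z_a'$ are static data on $S^{m+1}$ with positive lapse, each containing a flat ball with $V=1$. Attach every $Z_a'$ to the flat ball of $X$ and every $Z_a$ to that of $X'$, using identical small necks with $V=1$. The topology, the horizons and the outer data are unchanged, and the new functionals are equal.
\end{proof}

\begin{corollary}
For any $D\ge3$, any $\Sigma$ and any outer data, a continuous function $\Phi$ of the horizon temperatures is determined by local integrals if and only if it is a function of $\sum_i\chi(H_i)T_i$. In particular, the temperature of a single horizon $H$ is so determined if and only if $\chi(H)\ne0$. In odd dimensions only constant functions are determined.
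\end{corollary}

\begin{proof}
In even dimensions the sum is determined by Theorem~\ref{thm:rvb}, and in odd dimensions it is zero. Conversely, let $(T_i)$ and $(T_i')$ be any positive tuples satisfying Eq.~\eqref{eq:samesum}. The integer vectors $d$ with $\sum_i\chi(H_i)d_i=0$ form a lattice spanning the real solution space of that equation. For small $T_0$ we can therefore choose such a $d$ and odd integers $l_i$ so that $l_iT_0=T_i+O(T_0)$ and $(l_i+2d_i)T_0=T_i'+O(T_0)$. If $\Phi$ is determined, Theorem~\ref{thm:main} shows that it agrees on these two approximating tuples. Letting $T_0\to0$ gives $\Phi(T)=\Phi(T')$.
\end{proof}

A formula for all stationary black holes must hold for the static ones, so the same limitation applies to it.

\subsection{Black Holes Obeying the Dominant Energy Condition}

The necks used above need not have physically reasonable stress tensors. We now replace them by small perturbations of a background that satisfies the energy condition with a margin. The stress tensor is defined by $G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$ with $\Lambda=-m(m+1)/2$. For static data, the dominant energy condition (DEC) says that $\rho\ge|p|$ for every principal pressure $p$.

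\begin{theorem}\label{thm:dec}
Let $H$ be a closed connected manifold of dimension $m\ge2$ with $\chi(H)=0$, and let $q$ be a ratio of two positive odd integers. There are two smooth, static, asymptotically locally AdS black holes on $[1,\infty)\times H$, with regular horizon $H$, which obey the DEC, coincide outside a compact set and are indistinguishable, and whose temperatures satisfy $T'=T/q$.
\end{theorem}

\begin{proof}
\emph{Step 1: the background.} Consider
\begin{equation}\label{eq:ansatz}
ds^2=-N^2F\,dt^2+\frac{dr^2}{F}+r^2h,\qquad F=r^2(1-x),
\end{equation}
where $x$ and $N$ are functions of $u=\ln r$. A dot denotes $d/du$, and we put $\nu=\dot N/N$ and $z=(m+1)x+\dot x$. For flat $h$, the $tt$ and $rr$ Einstein equations and the conservation law
\begin{equation}\label{eq:cons}
m\,(p_t-p_r)=\dot p_r+(\rho+p_r)\,\dot V/V,\qquad V=N\sqrt F,
\end{equation}
give the energy density and the radial and tangential pressures:
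\begin{equation}\label{eq:stress}
\begin{aligned}
8\pi\rho&=\tfrac m2\,z,\qquad 8\pi(\rho+p_r)=m\nu(1-x),\\
8\pi(\rho+p_t)&=-\tfrac12\dot z+(1-x)\bigl[\nu(m+1+\nu)+\dot\nu\bigr]-\tfrac32\nu\dot x .
\end{aligned}
\end{equation}
For curved $h$, one adds $R_h/(2r^2)$ to $8\pi\rho$, subtracts it from $8\pi p_r$, and adds $G^i{}_j(h)/r^2$ to $8\pi T^i{}_j$ in the tangential directions. The sum $\rho+p_r$ is unchanged.

Let $\varepsilon=1/(2m+12)$. Choose a smooth function $\delta(u)\in[0,2]$ on $u\ge0$ with $|\dot\delta|\le\varepsilon/2$. We require it to equal $2$ on $[0,1]$ and for large $u$, and to vanish on an interval $[u_0,u_*]$, which we call the plateau. The part $u\le u_0$ is fixed now, and $u_*$ will be chosen last. Set
\begin{equation}
\dot x=-\delta x,\qquad x(0)=1,\qquad \nu=\varepsilon x,\qquad N(0)=1 .
\end{equation}
Near $r=1$ we have $F=r^2-1$, so $r=1$ is a regular horizon. For large $r$ we have $x\propto r^{-2}$ and $N$ tends to a positive constant, so the end is asymptotically locally AdS.

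Here $z=(m+1-\delta)x\ge x$, and for flat $h$
\[
8\pi(\rho+p_t)=\tfrac12(\delta z+\dot\delta x)+\varepsilon xB,\qquad B=(1-x)(m+1-\delta+\varepsilon x)+\tfrac32\delta x .
\]
Since $\delta=2$ for $u\le1$ and $x\le e^{-2}$ for $u\ge1$, we have $\frac12\le B\le m+5$. It follows that $\varepsilon x/4\le8\pi(\rho+p_t)\le z+x/2$. Using also $16\pi\rho\ge2z$, we obtain
\begin{equation}\label{eq:margins}
\rho+p_r\ge0,\qquad 8\pi(\rho+p_t)\ge\frac{\varepsilon x}4,\qquad 8\pi(\rho-p_t)\ge\frac x2,\qquad 8\pi(\rho-p_r)\ge\frac x2 .
\end{equation}
Moreover $x\ge r^{-2}$, because $\delta\le2$. If $h$ is any metric on $H$ and we use $L^2h$ in Eq.~\eqref{eq:ansatz}, the curvature terms are $O(L^{-2}r^{-2})$. The DEC therefore holds everywhere for large $L$, uniformly in $u_*$.

\emph{Step 2: the plateau.} On the plateau $x=x_0\in(0,1)$ is constant. For flat $h$ the data there are, up to a constant factor in the lapse, the Lifshitz geometry\textsuperscript{\cite{Kachru}}
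\begin{equation}
A_0:\qquad\gamma_0=\frac{du^2}{1-x_0}+e^{2u}dy^2,\qquad V_0=e^{(1+\varepsilon x_0)u}.
\end{equation}
The maps $(u,y)\mapsto(u+a,e^{-a}y+b)$ preserve $\gamma_0$ and multiply $V_0$ by a constant. On $A_0$ we have $\rho+p_r>0$, so the DEC holds strictly.

Let $K$ be the box $|u|\le2$, $|y^i|\le2$, and let $K_1$ be the box of half the size. Fix a cutoff $\zeta$ that equals $1$ near $K_1$ and vanishes near $\partial K$. The stress tensor depends continuously on the data in $C^2$. Hence there is an $\eta>0$ such that, whenever static data $A$ lie within $\eta$ of $A_0$ in $C^2(K)$, both $A$ and $A_0+\zeta(A-A_0)$ obey the DEC. We call data \emph{$\eta$-close at a point} if, in some chart onto $K$ centred there and after a constant rescaling of the lapse, they lie within $\eta$ of $A_0$.

\emph{Step 3: the two black holes.} By Lemma~\ref{lem:horizon} there are metrics $h,h'$ on $H$ with $[H,h']=q[H,h]$ and with $h$ flat on a ball. The same relation holds for $L^2h$ and $L^2h'$. Let $I_1,I_2,I_3$ be consecutive intervals of length $L$ starting at $u_0+3$. Let $I$ be their union, and let the plateau extend at least $3$ beyond it.

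Let $X=(\gamma,V)$ be the background with metric $L^2h$. Let $X'$ be given by
\begin{equation}
\gamma'=\frac{du^2}{1-x}+e^{2u}L^2h_u,\qquad V'=\beta(u)V .
\end{equation}
Here $(h_u,\beta)=(h',1/q)$ before $I_2$ and $(h_u,\beta)=(h,1)$ after $I_2$. Across $I_2$ the pair follows a fixed smooth path at speed $1/L$. Then $T'=T/q$. In $\Delta=\br X-\br{X'}$ the region before $I_2$ cancels by (W), and the region after $I_2$ cancels identically. In particular, $\Delta$ does not depend on $u_*$.

Let $\Theta>0$ be a fixed smooth function of $(u-u_0-3)/L$ that equals $2$ on $I_2$ and $1$ outside $I$. Multiplying both lapses by $\Theta$ doubles $\Delta$, so Eq.~\eqref{eq:doubling} holds again.

For large $L$, the data $(\gamma,\Theta^\tau V)$ and $(\gamma',\Theta^\tau V')$ with $0\le\tau\le1$ are $\eta/2$-close at every point of $I\times H$. To see this at a point with $u=u_1$, shift $u$ by $u_1$ and use normal coordinates of $h$ (respectively $h_{u_1}$) multiplied by $Le^{u_1}$. The metrics $h_u$ range over a compact family, and all $u$-derivatives of $h_u$, $\beta$ and $\Theta$ are $O(1/L)$. The $C^2$ error is therefore uniformly $O(1/L)$. Fix $L$ large enough for this and for Step~1 with both $h$ and $h'$. Then $X$ and $X'$ obey the DEC.

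\emph{Step 4: decomposition into small changes.} Cover $I\times H$ by the interiors of finitely many half-boxes $K_1$ of these charts for $X$. Let $\psi_1,\dots,\psi_p$ be a subordinate partition of unity on $I\times H$. Pass from $V$ to $\Theta V$ through the lapses
\[
\Theta^{(i+\psi_1+\dots+\psi_a)/n}\,V,\qquad 0\le i<n,\quad 0\le a\le p .
\]
Consecutive lapses differ only inside one half-box. For large $n$, each of them is $\eta$-close in the corresponding chart. Do the same for $X'$. Equation~\eqref{eq:doubling} then becomes a finite sum
\begin{equation}\label{eq:small}
\Delta=\sum_b\lambda_b\bigl(\br{A_b}-\br{A_b'}\bigr),\qquad\lambda_b>0,
\end{equation}
where $A_b,A_b'$ are data on $K$ that lie within $\eta$ of $A_0$ and agree outside $K_1$. Cutting both off with $\zeta$ does not change the difference of their functionals. We may therefore assume that they equal $A_0$ near $\partial K$ and obey the DEC.

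\emph{Step 5: cancellation.} On the part of the plateau beyond $I$, over the flat ball of $h$, both $X$ and $X'$ are exactly Lifshitz. If the plateau is long enough, this region contains a copy of $(K,\lambda A_0)$ for any given large $\lambda$. Its projection to $H$ shrinks to a point as $\lambda\to\infty$. We can thus choose a large constant $C$, and then $u_*$, so that the region contains disjoint boxes with $\lambda=C+\lambda_b$ and $\lambda=C$, one pair for each $b$.

In $X$, replace the data on these two boxes by $(C+\lambda_b)A_b'$ and $CA_b$. In $X'$, replace them by $(C+\lambda_b)A_b$ and $CA_b'$. The results are smooth and obey the DEC. By Eq.~\eqref{eq:small}, the difference of their functionals is
\[
\Delta+\sum_b\Bigl[(C+\lambda_b)\bigl(\br{A_b'}-\br{A_b}\bigr)+C\bigl(\br{A_b}-\br{A_b'}\bigr)\Bigr]=0 .
\]
The two black holes coincide beyond the boxes. A common rescaling of $t$ sets $N=1$ at infinity and preserves the ratio $T'/T$.
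\end{proof}

By Theorem~\ref{thm:rvb}, no such pair with $q\ne1$ exists when $\chi(H)\neq0$.

\section{Detailed Case Studies of Topological Black Holes}

For the metrics \eqref{eq:kottler}, Eq.~\eqref{eq:laurent} gives
\begin{equation}\label{eq:TK}
T_H=\frac{c+3r_H^2/\ell^2}{4\pi r_H}.
\end{equation}
Their Euler density is $E_2=4r^{-2}\partial_r[(f-c)\,\partial_rf]$. Integrating up to a radius $R$ gives
\begin{equation}\label{eq:GBK}
\int_{r_H}^RE_2\,\Omega\,r^2dr=32\pi^2\chi\,T_H+4\Omega\,(f-c)\,\partial_rf\Big|_{r=R},
\end{equation}
which is Eq.~\eqref{eq:rvb} for this family.

\subsection{First Type Black Hole}

For $c=0$ the temperature drops out of Eq.~\eqref{eq:GBK}. Here the failure of all other integrands can be seen explicitly, with a continuous range of temperatures and with vacuum both near the horizon and outside a compact set.

Take Eq.~\eqref{eq:ansatz} with $m=2$ and a fixed flat torus $h$. Choose $\nu=z/[2(1-x)]$, where $z=3x+\dot x$. Equations~\eqref{eq:cons} and \eqref{eq:stress} give
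\begin{equation}
8\pi\rho=z,\qquad p_r=0,\qquad p_t=\frac{2+x}{4(1-x)}\,\rho .
\end{equation}
The DEC holds if $z\ge0$ everywhere and $x\le2/5$ wherever $z>0$. Where $z=0$, the metric is Eq.~\eqref{eq:kottler} with $c=0$ and $\ell=1$, up to the normalization of $t$.

Build a smooth profile $x(u)$ with these properties from the following pieces, in order:
\begin{center}
entry, low plateau, rise, high plateau, fall, low plateau, rise, high plateau, exit.
\end{center}
The entry starts at the horizon with $x=(r_H/r)^3$ and levels off at $x=1/4$. The low and high plateaus have $x=1/4$ and $x=2/5$. The two rises have the same shape, and the fall is slow enough that $z\ge0$. The exit ends in vacuum, with $x\propto r^{-3}$. We keep all shapes fixed and vary only the lengths of the plateaus.

Put $w=Nr^3$, so that $V\,d\vol_\gamma=w\,du\,d\vol_h$. A shift of $u$ can be absorbed into the flat coordinates. Hence for any local density, $J/V$ depends only on the germ of the profile $x$. Each piece of fixed shape therefore contributes a fixed multiple of the value of $w$ at its start, and multiplies $w$ by a fixed factor. On the low and high plateaus $\dot w/w=3+\nu$ equals $7/2$ and $4$. Each plateau thus contributes a fixed multiple of the increase of $w$ across it.

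Keep $w$ fixed at the horizon, at the start of the fall and at the start of the exit. Keep $r$ fixed at the start of the exit as well, so that the outer data are fixed. Let $w_1<w_2$ be the values of $w$ at the starts of the two rises. They can be varied independently in open intervals. The rises together, the low plateaus together and the high plateaus together each contribute an amount that depends only on $w_1+w_2$. The total length in $u$ between the horizon and the exit, however, is
\[
\text{const}+\Bigl(\frac27-\frac14\Bigr)\ln(w_1w_2).
\]
So $r_H\propto(w_1w_2)^{-1/28}$, and
\begin{equation}
T_H=\frac{3N(r_H)\,r_H}{4\pi}=\frac{3\,w(r_H)}{4\pi r_H^2}\ \propto\ (w_1w_2)^{1/14}.
\end{equation}
Varying $w_1$ at fixed $w_1+w_2$ gives a family of mutually indistinguishable black holes. They obey the DEC and have the same mass and the same torus at infinity, while their temperature changes strictly monotonically.

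\subsection{Second Type Black Hole}

For $c\ne0$, Eq.~\eqref{eq:GBK} returns the temperature \eqref{eq:TK} exactly. The boundary term is the finite Laurent series
\begin{equation}
4\Omega\,(f-c)\,\partial_rf\Big|_{r=R}=8\Omega\Bigl(\frac{R^3}{\ell^4}-\frac M{\ell^2}-\frac{2M^2}{R^3}\Bigr).
\end{equation}
Its constant term must be kept. Omitting it produces the incorrect four-dimensional Schwarzschild--AdS temperature reported in Ref.~\cite{RVBAdS}. Table~\ref{tab:summary} collects the cases.

\begin{table}[h!]
\centering
\caption{Horizon topology and the existence of a general integral formula for $T_H$}
\label{tab:summary}
\begin{tabular}{lll}
\hline
\textbf{Horizon} & \textbf{Euler characteristic} & \textbf{Determined by local integrals}\\
\hline
Torus (first type) & $0$ & No, even under the DEC\\
Sphere (second type, $c>0$) & $2$ & Yes, by Eq.~\eqref{eq:rvb}\\
Genus $\mathsf g\ge2$ (second type, $c<0$) & $2-2\mathsf g$ & Yes, by Eq.~\eqref{eq:rvb}\\
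Any horizon in odd $D\ge5$ & $0$ & No, even under the DEC\\
\hline
\end{tabular}
\end{table}

\section{Scope of the Results}

Like the RVB formula itself, the theorems concern formulas that hold independently of the matter content. They do not exclude a formula tailored to one family of exact solutions. The matter in Theorem~\ref{thm:dec} is defined through the Einstein equations and decays as $r^{-2}$; we do not derive it from a Lagrangian. The examples of Theorem~\ref{thm:main} allow any asymptotics and any number of horizons, but we claim no energy condition for them.

The two-dimensional RVB formula applied to a reduced toroidal metric does not contradict these results. Reduction divides the measure by the area factor $r^m$. For a flat horizon, the local geometry does not determine that factor.

Adding integrals over the horizon does not help either, provided they scale as in Eq.~\eqref{eq:homog}, as Noether charges do. In Theorems~\ref{thm:main} and~\ref{thm:dec} such integrals are linear in $\sum_i\kappa_i[H_i,h_i]$, so they agree for the two black holes. The scaling condition itself cannot be dropped. The horizon fluxes of $|\nabla V|^2\nabla V$ and $\nabla V$ have ratio $\kappa^2$, which merely restates the definition of the surface gravity.

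\section{Conclusion}

This paper has identified the information about Hawking temperatures that curvature integrals over the exterior contain. Among continuous functions of the temperatures, they determine exactly the functions of $\sum_i\chi(H_i)T_i$, and the Euler density already supplies this sum. The Euler characteristic in the denominator of the RVB formula therefore marks a real obstruction. When it vanishes, black holes that obey the dominant energy condition can share their asymptotic region and every curvature integral and still have different temperatures.

\begin{thebibliography}{99}
\bibitem{Hawking} S.~W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Birmingham} D. Birmingham, Class. Quantum Grav. \textbf{16}, 1197 (1999).
\bibitem{RVB} C.~W. Robson, L. Di Mauro Villari and F. Biancalana, Phys. Rev. D \textbf{99}, 044042 (2019), arXiv:1810.09322.
\bibitem{RVBdS} C.~W. Robson, L. Di Mauro Villari and F. Biancalana, arXiv:1902.02547.
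\bibitem{AltasTekin} E. Altas and B. Tekin, Eur. Phys. J. C \textbf{83}, 919 (2023), arXiv:2208.12993.
\bibitem{Hughes} J.~C.~M. Hughes and F.~V. Kusmartsev, arXiv:2505.05814.
\bibitem{RVBAdS} C.~W. Robson, L. Di Mauro Villari and F. Biancalana, arXiv:1903.04627.
\bibitem{Zhang} Y.-P. Zhang, S.-W. Wei and Y.-X. Liu, Phys. Lett. B \textbf{810}, 135788 (2020), arXiv:2009.07704.
\bibitem{ChenZheng} W. Chen and Y.-G. Zheng, arXiv:2504.08796.
\bibitem{GibbonsKallosh} G.~W. Gibbons and R.~E. Kallosh, Phys. Rev. D \textbf{51}, 2839 (1995).
\bibitem{ChenGul} W.-X. Chen and M.~Z. Gul, arXiv:2610.23916.
\bibitem{Kastor} D. Kastor, Class. Quantum Grav. \textbf{25}, 175007 (2008), arXiv:0804.1832.
\bibitem{JacobsonMyers} T. Jacobson and R.~C. Myers, Phys. Rev. Lett. \textbf{70}, 3684 (1993).
\bibitem{Gilkey} P.~B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd ed. (CRC Press, 1995).
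\bibitem{Navarro} A. Navarro and J. Navarro, arXiv:1510.05119.
\bibitem{KKNO} U. Karras, M. Kreck, W.~D. Neumann and E. Ossa, \emph{Cutting and Pasting of Manifolds; SK-Groups} (Publish or Perish, 1973).
\bibitem{Chern} S.-S. Chern, Ann. of Math. \textbf{45}, 747 (1944).
\bibitem{Milnor} J. Milnor, \emph{Lectures on the h-Cobordism Theorem} (Princeton University Press, 1965), Sec.~3.
\bibitem{Kachru} S. Kachru, X. Liu and M. Mulligan, Phys. Rev. D \textbf{78}, 106005 (2008).
\end{thebibliography}

\end{document}
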